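\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[titletoc,title]{appendix}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cY}{\mathcal Y}

\title{A monotone pivot and a tight size bound for\\ confidence regions with conditional coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that data carving and selection with a randomized response admit
exact conditional confidence regions, for a parameter of any dimension, that
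fit inside a translate of the sample-splitting ellipsoid. This holds for
every selection rule and every data set. Previous results of this kind cover
only a scalar parameter. The bound is tight, and it has counterparts for
logistic noise and for the exponential mechanism. It rests on a general
theorem: a multiparameter exponential family with a mildly regular density
has an exact Gaussian pivot that is monotone in the parameter. A curvature
bound on the log-density makes this pivot strongly monotone, with a sharp
constant that is free of the dimension.
\end{abstract}

\section{Introduction}\label{sec_intro}

When the data are used to choose a model, confidence statements that ignore
this choice can fail badly \citep{leeb2005}. The conditional approach of
\cite{lee2016} and \cite{fithian2017} restores validity by working with the
law of the data given the selected model. Its price can be high: the
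intervals of \cite{lee2016} typically have infinite expected length
\citep{kl2021}. Two remedies are to select on part of the sample and infer
from all of it, which is called data carving \citep{fithian2017}, and to
select on a noisy copy of the response \citep{tian2018}.

\cite{kl2020} proved that both remedies work for a scalar parameter. With
Gaussian data and Gaussian noise, the conditional interval is shorter than
the sample-splitting interval for every realization of the data.
\citet[Proposition~2]{rasines2023} extended this to general selection events
and noise covariances; see also \cite{panigrahi2024}. But model selection
produces a \emph{vector} of coefficients, and inference on the model, on a
group of variables, or on all contrasts at once requires a joint region. The
scalar results do not provide one. They invert a distribution function that is
monotone in the parameter, and so they depend on the ordering of the real
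line.

In this paper we construct a multivariate replacement for the distribution
function. For an exponential family in $\R^d$ we obtain a pivot $G(y,\theta)$
that is exactly standard normal and is a monotone operator in $\theta$. For
$d=1$ it is the classical pivot. If the Hessian of the log-density is bounded
from below, then $G$ is strongly monotone. For selective inference, this gives
a joint region with exact conditional coverage that is a function of the
sufficient statistic and always fits inside a translate of the
sample-splitting ellipsoid. The region approaches that ellipsoid in the worst
case, and it approaches the unadjusted full-data region when selection is
nearly certain. The selection rule is arbitrary, and the noise need not be
Gaussian. We also show that our curvature condition is necessary if the
guarantee is to survive further randomized queries.

Work on inference after selection is either simultaneous over all models
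\citep{berk2013,bachoc2019} or conditional on the selected one; the second
line, to which this paper belongs, is surveyed by \cite{neufeld2026}. For
vector targets, \cite{yang2016} treat a scalar summary of a group, and
\cite{panigrahi2023} and \cite{pmk2023} give approximate methods based on the
selective likelihood. \cite{liu2025} propose transport maps as multivariate
pivots and learn them from simulations. \cite{green2025} find in experiments
that carving gives tighter regions than splitting. We know of no guarantee in
this literature that a joint region is never larger than its splitting
counterpart. Outside of selective inference, multivariate pivots are
traditionally built one coordinate at a time
\citep{rosenblatt1952,veronese2018}. We show that this construction has no
such guarantee.

For fixed $\theta$, our pivot is the heat-flow transport map of
\cite{otto2000} and \cite{kim2012}. \citet[Theorem~3]{mikulincer2023} showed
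that, under the same curvature condition, this map is Lipschitz in the
\emph{data}. \cite{klartag2025} compare exponential tilts of a measure along a
related stochastic flow, using a convexity property that we use as well. What
is new here is the monotonicity of the heat-flow map in the
\emph{parameter}, its sharp constant, and the consequences for confidence
regions.

Section~\ref{sec_overview} illustrates the results.
Section~\ref{sec_core} contains the main theorem and shows in which senses it
is sharp. Section~\ref{sec_selective} applies it to carving and to randomized
selection, Section~\ref{sec_examples} gives two examples, and
Section~\ref{sec_discussion} discusses limitations. The longer proofs are in
the appendices.

\section{Overview and Motivation}\label{sec_overview}

Throughout, $|\cdot|$ is the Euclidean norm, $B(x,r)$ is a closed ball, and
$N$ is a standard normal vector in $\R^d$, independent of everything else. We
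fix $\alpha\in(0,1)$ and define $\chi$ by $\PP(|N|\le\chi)=1-\alpha$.

Start with a randomized file-drawer problem with $d$ outcomes. We observe
$Z\sim N(\mu,I_d)$ and report on $\mu$ only if $Z+R\in T$. Here
$R\sim N(0,\tau^2I_d)$ is independent noise and $T$ is a Borel set of positive
Lebesgue measure. The vector $Z-R/\tau^2$ is independent of $Z+R$, so the ball
around it of radius
\begin{equation}\label{eq_radius}
\chi\sqrt{1+1/\tau^2}
\end{equation}
has conditional coverage $1-\alpha$. This is the splitting region. It depends
on the artificial noise, and it pays the factor $\sqrt{1+1/\tau^2}$ even when
selection was a foregone conclusion.

To do better, one would use the law of $Z$ given $Z+R\in T$. For $d=1$, let
$F_\mu$ be its distribution function. Then $\Phi^{-1}(F_\mu(Z))$ is
conditionally standard normal, and \cite{kl2020} show that it decreases in
$\mu$ at rate at least $(1+1/\tau^2)^{-1/2}$. For $d>1$, many maps carry the
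conditional law to $N(0,I_d)$. Each gives a valid region, but validity says
nothing about shape. Indeed, if one applies the scalar transformation to
$Z_1$ and then to $Z_2$ given $Z_1$, the region can be arbitrarily long
compared with \eqref{eq_radius}; see Proposition~\ref{prop_stepwise}.

The pivot $G(z,\mu)$ of this paper is conditionally $N(0,I_d)$ and satisfies
$$
(\mu-\tilde\mu)'\big(G(z,\tilde\mu)-G(z,\mu)\big)
\ \ge\ \frac{|\mu-\tilde\mu|^2}{\sqrt{1+1/\tau^2}}
\qquad\text{for all } z,\mu,\tilde\mu .
$$
Hence the exact region $\{\mu:|G(z,\mu)|\le\chi\}$ lies in a ball of radius
\eqref{eq_radius}, centered at the zero of $G(z,\cdot)$. The idea is to dilute
the sample with more and more fictitious Gaussian data, generated under the
hypothesized parameter. In the limit the effect of selection disappears and
the standardized statistic is Gaussian. This dilution can be replaced by a
deterministic flow with the same marginal laws, and the flows for two
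parameter values can be compared.

Now consider regression with a Gaussian response of variance $\sigma^2$, where
the Lasso is run on the response plus $N(0,\tau^2I_n)$ noise. Given the
selected model and the residuals, the least squares estimator in that model
has a law of the same type as above. We obtain an exact joint region for all
selected coefficients. It fits inside a translate of the textbook ellipsoid
inflated by $\sqrt{1+\sigma^2/\tau^2}$, however many variables were selected
and however unlikely their selection was. Section~\ref{sec_lasso} has the
details.

\section{Main technical result}\label{sec_core}

Let $Y$ have the Lebesgue density
\begin{equation}\label{eq_family}
f_\theta(y)=\exp\big(\theta'y-\psi(\theta)\big)\,h(y),\qquad y\in\R^d,\ \theta\in\Theta,
\end{equation}
where $\Theta\subseteq\R^d$ is open and non-empty. A function is called
semiconvex if it becomes convex when a multiple of $|y|^2$ is added. We assume:
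\begin{itemize}
\item[(A)] There is an open set $\cY$ such that $h$ is positive on $\cY$, $h$
vanishes almost everywhere outside of $\cY$, and $\log h$ is semiconvex near
each point of $\cY$.
\end{itemize}
The last requirement is met if $h$ is twice continuously differentiable on
$\cY$. In particular, (A) covers a normal distribution truncated to an open
set.

Write $\phi_t$ for the density of $N(0,tI_d)$ and put $q_t=h*\phi_t$. For
$y\in\cY$ and $\theta\in\Theta$, consider the differential equation
\begin{equation}\label{eq_ode}
\dot x_t=\tfrac12\big(\theta-\nabla\log q_t(x_t)\big),\qquad t>0,
\end{equation}
with $x_t\to y$ as $t\to0$, and set
\begin{equation}\label{eq_pivot}
G(y,\theta)=\lim_{t\to\infty}\frac{x_t-t\theta}{\sqrt t}.
\end{equation}
For example, $h=\phi_s$ gives the family $N(s\theta,sI_d)$ and the usual pivot
$G(y,\theta)=(y-s\theta)/\sqrt s$.

\begin{theorem}\label{th_core}
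Under (A), the solution $x_t$ exists and is unique, the limit \eqref{eq_pivot}
exists, and $G$ is continuous on $\cY\times\Theta$. Moreover:
\begin{enumerate}[(i)]
\item If $Y$ has density $f_\theta$, then $G(Y,\theta)\sim N(0,I_d)$. For
$d=1$ we have $G(y,\theta)=\Phi^{-1}(\PP_\theta(Y\le y))$.
\item For all $y\in\cY$ and $\theta\ne\tilde\theta$,
$$
(\theta-\tilde\theta)'\big(G(y,\tilde\theta)-G(y,\theta)\big)>0 .
$$
If $\Theta=\R^d$, then $G(y,\cdot)$ is a homeomorphism of $\R^d$ onto itself.
\item Suppose that $\cY=\R^d$ and that, for some $s>0$,
\begin{equation}\label{eq_curv}
\log h(y)+\frac{|y|^2}{2s}\quad\text{is convex.}
\end{equation}
Then, for all $y$, $\theta$ and $\tilde\theta$,
\begin{equation}\label{eq_strong}
(\theta-\tilde\theta)'\big(G(y,\tilde\theta)-G(y,\theta)\big)\ \ge\ \sqrt s\,|\theta-\tilde\theta|^2 .
\end{equation}
Condition \eqref{eq_curv} holds if $h=\nu*\phi_s$ for a measure $\nu$. If this
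$\nu$ is not concentrated on a hyperplane, then \eqref{eq_strong} is strict
for $\theta\neq\tilde\theta$.
\end{enumerate}
\end{theorem}

Let $\Theta=\R^d$, and define
$$
C(y)=\{\theta:|G(y,\theta)|\le\chi\},\qquad
\hat\theta(y)=\text{the zero of }G(y,\cdot).
$$
By (i) and (ii), the regions $C(y)$ have coverage exactly $1-\alpha$, are
nested in $\alpha$, and are homeomorphic to a closed ball. Thus three basic
properties of equal-tailed intervals in one-parameter families persist in all
dimensions. Part (iii) controls the size.

\begin{corollary}\label{cor_ball}
Let $\Theta=\cY=\R^d$ and assume \eqref{eq_curv}. Then, for every $y$,
$$
C(y)\subseteq B\big(\hat\theta(y),\chi/\sqrt s\big).
$$
If \eqref{eq_strong} is strict for $\theta\ne\tilde\theta$, then $C(y)$ lies
in the interior of this ball. More generally, for every Borel set $K$, the
region $\{\theta:G(y,\theta)\in K\}$ has coverage $\PP(N\in K)$ and is the
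image of $K/\sqrt s$ under a $1$-Lipschitz map. The estimator $\hat\theta$ is
continuous and satisfies
$$
\PP_\theta\big(\sqrt s\,|\hat\theta(Y)-\theta|\le r\big)\ \ge\ \PP(|N|\le r)
\qquad\text{for all }\theta\text{ and } r\ge0 .
$$
\end{corollary}

\begin{proof}
By \eqref{eq_strong} and the Cauchy--Schwarz inequality, the inverse of
$G(y,\cdot)$ is $s^{-1/2}$-Lipschitz. In particular,
$\sqrt s\,|\theta-\hat\theta(y)|\le|G(y,\theta)|$. All claims follow from
these two facts, part (i), and the continuity of $G$.
\end{proof}

For $d=1$, $h=\nu*\phi_s$ and $K$ an interval, this recovers the bound of
\cite{kl2020}. The next two results show that neither the constant nor the
hypothesis can be improved. In the first we take $s=1$, which is a matter of
scaling.

\begin{proposition}\label{prop_tight}
Let $h=\nu*\phi_1$, where $\nu\neq0$ is a finite measure with compact support.
Let $e$ be a unit vector such that $e'v$ has a unique maximizer $v_0$ on this
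support, as is the case for almost every $e$. Then the Hausdorff distance
between $C(\ell e)$ and $B(\ell e-v_0,\chi)$ tends to zero as $\ell\to\infty$.
\end{proposition}

\begin{proposition}\label{prop_converse}
Let $h$ in \eqref{eq_family} be positive and continuous on $\R^d$, and let
$s>0$. Then \eqref{eq_curv} holds if and only if, for every $\lambda>0$, the
family with base density $h(y)e^{-\lambda|y|^2/2}$ and parameter space $\R^d$
has some exact $N(0,I_d)$ pivot that satisfies \eqref{eq_strong} with
$s/(1+\lambda s)$ in place of $s$.
\end{proposition}

The families in Proposition~\ref{prop_converse} arise, after a shift of the
parameter, when one also conditions on the value of $Y+N/\sqrt\lambda$. So
\eqref{eq_curv} is exactly the condition under which the guarantee withstands
one more Gaussian query of arbitrary precision.

The traditional construction does not have the property in
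Corollary~\ref{cor_ball}. For $d=2$, the stepwise pivot has the coordinates
$\Phi^{-1}(\PP_\theta(Y_1\le y_1))$ and
$\Phi^{-1}(\PP_\theta(Y_2\le y_2\mid Y_1=y_1))$.

\begin{proposition}\label{prop_stepwise}
Let $d=2$ and $h=\nu*\phi_1$, where $\nu$ is the standard normal distribution
restricted to a union of two discs. At $y=0$, the set of $\theta$ for which
the stepwise pivot has norm at most $\chi$ has arbitrarily large diameter for
suitable discs.
\end{proposition}

\begin{remark}[Computation]
For a measure $\nu$, let $m_\nu(a,\lambda)$ and $V_\nu(a,\lambda)$ be the mean
and the covariance matrix of the probability measure proportional to
$e^{a'v-\lambda|v|^2/2}\nu(dv)$. Direct differentiation gives
\begin{equation}\label{eq_tweedie}
\begin{aligned}
\nabla\log(\nu*\phi_t)(x)&=\big(m_\nu(x/t,1/t)-x\big)/t,\\
\nabla^2\log(\nu*\phi_t)(x)&=V_\nu(x/t,1/t)/t^2-I_d/t .
\end{aligned}
\end{equation}
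If $h=\nu*\phi_1$, the substitution $u=(1+t)^{-1/2}$, $g=ux_t-\theta/u$ turns
\eqref{eq_ode} into an equation on the unit interval:
\begin{equation}\label{eq_unit}
\frac{dg}{du}=m_\nu\big(\theta+ug,\,u^2\big),\qquad g(1)=y-\theta,\qquad G(y,\theta)=g(0+).
\end{equation}
For Gaussian randomization, $m_\nu$ is the mean of a truncated normal
distribution.
\end{remark}

\begin{remark}[Discrete families]
Replace $h(y)dy$ by any measure that is not concentrated on a hyperplane. Fix
$\epsilon>0$ and start \eqref{eq_ode} at time $\epsilon$ from
$Y+\epsilon\theta+\sqrt\epsilon N$. The resulting randomized pivot is exactly
$N(0,I_d)$ by Steps 1 and 2 of Section~\ref{sec_exist}, which do not use a
density. It is strictly monotone in $\theta$ by
Proposition~\ref{prop_compare} with $s=0$ and \eqref{eq_key}, because then
$D_0(\epsilon)=0$.
\end{remark}

\section{Application to selective inference}\label{sec_selective}

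Let $Z\sim N(\mu,\Sigma)$, where $\Sigma$ is known and positive definite. Let
$E$ be a selection event, which may involve further data or randomization,
such that
$$
w(z)=\PP(E\mid Z=z)
$$
does not depend on $\mu$. For a positive semidefinite matrix $\Lambda$, we say
that $w$ has \emph{curvature at most $\Lambda$} if $w$ is positive and
$\log w(z)+z'\Lambda z/2$ is convex.

\begin{theorem}\label{th_selective}
Let $w$ have curvature at most $\Lambda$, and put
$\Gamma=\Sigma+\Sigma\Lambda\Sigma$. Then there are a region
$\mathcal C(z)$, homeomorphic to a closed ball, and a continuous estimator
$\hat\mu(z)$ such that
$$
\PP_\mu\big(\mu\in\mathcal C(Z)\mid E\big)=1-\alpha\qquad\text{for all }\mu
$$
and
$$
\mathcal C(z)\subseteq\big\{\mu:(\mu-\hat\mu(z))'\Gamma^{-1}(\mu-\hat\mu(z))\le\chi^2\big\}
\qquad\text{for all }z .
$$
Given $E$, the quantity $(\hat\mu(Z)-\mu)'\Gamma^{-1}(\hat\mu(Z)-\mu)$ is
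stochastically no larger than a chi-square variable with $d$ degrees of
freedom.
\end{theorem}

\begin{proof}
Put $H=\Sigma^{-1}+\Lambda$, $Y=H^{1/2}Z$ and $\theta=H^{-1/2}\Sigma^{-1}\mu$.
Given $E$, the density of $Y$ has the form \eqref{eq_family} with
$$
h(y)=\exp(-z'\Sigma^{-1}z/2)\,w(z),\qquad z=H^{-1/2}y .
$$
We may take $\Theta=\R^d$ because $w\le1$. Since
$\log h(y)+|y|^2/2=\log w(z)+z'\Lambda z/2$, condition \eqref{eq_curv} holds
with $s=1$. Finally,
$|\theta-\tilde\theta|^2=(\mu-\tilde\mu)'\Gamma^{-1}(\mu-\tilde\mu)$. Apply
Corollary~\ref{cor_ball} and transform $C(y)$ and $\hat\theta(y)$ back to the
scale of $\mu$.
\end{proof}

Unlike the splitting region, $\mathcal C(z)$ pays little for a selection that
was almost certain. We state this for the isotropic case.

\begin{proposition}\label{prop_adapt}
In Theorem~\ref{th_selective}, let $\Sigma=\sigma^2I_d$ and
$\Lambda=\kappa I_d$. Fix $z$ and suppose that
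$$
\epsilon=\E\Big[\sup\big\{1-w(v):|v-z|\le\sigma(2\chi+3+|N|)\big\}\Big]\le\frac14 .
$$
Then
$B\big(z,\sigma(\chi-2\sqrt\epsilon)\big)\subseteq\mathcal C(z)\subseteq
B\big(z,\sigma(\chi+2\sqrt\epsilon)\big)$,
where a ball of negative radius is empty.
\end{proposition}

\subsection{Data carving}\label{sec_carving}

Suppose that the selected model is $\bY\sim N(X\beta,\sigma^2I_n)$ with
$\beta\in\R^d$. Divide the rows into two blocks $(\bY_1,X_1)$ and
$(\bY_2,X_2)$, where $X_2$ has full column rank. Selection uses only the first
block, so $E=\{\bY_1\in T\}$ for an arbitrary Borel set $T$ of positive
probability. Sample splitting reports a translate of the ellipsoid
\begin{equation}\label{eq_split}
\{b\in\R^d: b'X_2'X_2b\le\sigma^2\chi^2\}.
\end{equation}

\begin{proposition}\label{prop_carving}
There is a region for $\beta$, depending on the data only through $X'\bY$,
that has coverage exactly $1-\alpha$ given $E$ and always lies in a translate
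of \eqref{eq_split}. If $X_1$ has full column rank, it lies in the interior of
that translate.
\end{proposition}

\begin{proof}
Put $J=X_2'X_2$, $Y=J^{-1/2}X'\bY/\sigma$ and $\theta=J^{1/2}\beta/\sigma$, so
that $\theta'Y=\beta'X'\bY/\sigma^2$. Given $E$, the law of $Y$ is therefore
of the form \eqref{eq_family} with $\Theta=\R^d$, where $h$ is its conditional
density for $\beta=0$. By independence of the blocks, $h=\nu*\phi_1$, where
$\nu$ is the conditional law of $J^{-1/2}X_1'\bY_1/\sigma$ for $\beta=0$. If
$X_1$ has full column rank, then $\nu$ has a density. Apply
Corollary~\ref{cor_ball}.
\end{proof}

The assumption that the mean is $X\beta$ matters here. If the mean is
unrestricted, the second block carries no information on the mean of the
first, and carved intervals can have infinite expected length
\citep[Proposition~3]{rasines2023}.

\subsection{Selection with a randomized response}\label{sec_random}

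Curvature bounds are easy to verify because of two closure properties.
First, by H\"older's inequality, finite-valued sums and integrals of
functions with curvature at most $\Lambda$ have curvature at most $\Lambda$.
Second, the bounds add up under products. So if an analyst runs several
randomized steps with fresh noise, each chosen in view of the earlier outcomes
and each with a fixed curvature bound, then any decision based on the outcomes
has curvature at most the sum of these bounds.

Let $E=\{Z+R\in T\}$, where $R$ is independent of $Z$ and has density $p$.
Then $w(z)=\int_Tp(v-z)\,dv$, so $w$ inherits any curvature bound of $p$,
whatever the set $T$ of positive measure.

\emph{Gaussian noise.} If $R\sim N(0,\Omega)$, then $\Lambda=\Omega^{-1}$ and
$\Gamma=\Sigma+\Sigma\Omega^{-1}\Sigma$. This is the covariance matrix of the
splitting estimator $Z-\Sigma\Omega^{-1}R$. Hence $\mathcal C(z)$ fits inside
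a translate of the splitting ellipsoid. In the notation of the proof of
Theorem~\ref{th_selective},
$$
Y=H^{-1/2}\Omega^{-1}(Z+R)+H^{-1/2}(\Sigma^{-1}Z-\Omega^{-1}R).
$$
The two terms are independent and the second is $N(\theta,I_d)$. Up to a
constant factor, then, $h=\nu*\phi_1$, where $\nu$ is a linear image of
$N(0,\Sigma+\Omega)$ restricted to $T$. So the containment is strict, and by
Proposition~\ref{prop_tight} it is tight for every bounded $T$. The choice
$\Sigma=\Omega=I_2$ yields the families of Proposition~\ref{prop_stepwise}.

\emph{Other noise.} Logistic noise is a main example in \cite{tian2018}. If
$R$ has independent logistic coordinates of scale $b$, we can take
$\Lambda=I_d/(2b^2)$. For independent Student coordinates with $k$ degrees of
freedom and scale $b$, we can take $\Lambda=(k+1)I_d/(kb^2)$.

\emph{The exponential mechanism.} Suppose that option $j$ is selected with
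probability proportional to $\exp(a_j'Z+c_j)$; see \cite{bakshi2026} for the
use of such rules in selective inference. Then $-\nabla^2\log w$ is the
covariance matrix of a distribution on the $a_j$. So we can take
$\Lambda=\frac14\max_{i,j}|a_i-a_j|^2I_d$, however many options there are.

The last two cases do not rely on a held-out Gaussian sample.
Theorem~\ref{th_selective} nevertheless gives regions at least as small as
those from a held-out observation with covariance matrix $\Gamma$.

\section{Examples}\label{sec_examples}

\subsection{Sequential testing with data carving}

A trial records $d$ endpoints on each of $n$ subjects, giving independent
$N(\mu,\Sigma_0)$ vectors with $\Sigma_0$ known. The first $\delta n$ subjects
are monitored, where $0<\delta<1$, and the trial may be stopped during that
period. Any rule is allowed. For instance, one may continue only if, at each
of several interim looks, at least one endpoint appears promising. We want a
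region for $\mu$ that is valid given that the trial was completed.

After multiplying the observations by $\Sigma_0^{-1/2}$, this is the setting
of Proposition~\ref{prop_carving}. The exact region lies in the interior of a
translate of $\{b:(1-\delta)n\,b'\Sigma_0^{-1}b\le\chi^2\}$. Projecting it
gives simultaneous intervals for all contrasts $c'\mu$, $c\ne0$, of length
less than
$$
2\chi\sqrt{\frac{c'\Sigma_0c}{(1-\delta)n}} .
$$
For every outcome of the trial, each of them is shorter than the Scheff\'e
interval computed from the unmonitored subjects.

\subsection{Lasso selection with a randomized response}\label{sec_lasso}

Let $\bY\sim N(\xi,\sigma^2I_n)$ with $\xi$ unrestricted. Let $\omega$ be
independent noise whose density $p$ has curvature at most $\kappa I_n$. A set
of regressors $\hat M(\bY+\omega)$ is selected by the Lasso. The argument
applies without change to the group Lasso, to a cross-validated Lasso, or to
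any other measurable rule. Fix a non-empty model $M$ that is selected with
positive probability and whose design matrix $X_M$ has full column rank
$d$. The target is $\beta_M=(X_M'X_M)^{-1}X_M'\xi$.

Let $Z$ be the least squares estimator in model $M$. The residual vector
$\bY-X_MZ$ is independent of $Z$, and we condition on its value $r$. The
selection probability is then
$$
w(z)=\int_{\{v:\ \hat M(v)=M\}}p(v-X_Mz-r)\,dv ,
$$
which has curvature at most $\kappa X_M'X_M$. Theorem~\ref{th_selective}, with
$\Sigma=\sigma^2(X_M'X_M)^{-1}$, gives a region whose coverage is exactly
$1-\alpha$ given $M$ and $r$, and hence also given $M$ alone. It always lies
in a translate of
$$
\big\{b:\ |X_Mb|^2\le\sigma^2(1+\sigma^2\kappa)\chi^2\big\}.
$$
For $N(0,\tau^2I_n)$ noise, $\kappa=1/\tau^2$, which is the claim made in
Section~\ref{sec_overview}. We have not conditioned on signs or on any part of
the noise. A group of coefficients is handled in the same way, by conditioning
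on the component of $\bY$ that is independent of its estimator. Then $d$ is
the size of the group.

\section{Discussion}\label{sec_discussion}

In the Gaussian models considered here, discarding the data used for selection
is never needed in order to control the size of a confidence ellipsoid. One
region, in any dimension, has exact conditional coverage, is never larger than
the splitting region, and is close to the full-data region when selection has
little effect. The underlying pivot exists well beyond selective inference. If
$\Theta=\R^d$, the law of $G(y,\cdot)^{-1}(N)$ is an exact joint confidence
distribution for $\theta$, and it does not require an ordering of the
coordinates.

Our selective results assume a known error variance. If an estimate is plugged
in, the size bounds hold with that estimate, but coverage is no longer exact.
Evaluating the pivot requires integrals against the selective law, which can be
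expensive for complicated rules. Finally, the containment concerns ellipsoids,
and we do not claim that the region is the smallest possible for a given
selection rule.

\begin{appendices}

\section{Proof of Theorem~\ref{th_core}}

Equation \eqref{eq_ode} is chosen so that $x_t$ has the law of
$Y+t\theta+\sqrt tN$ when $x_0=Y$ has density $f_\theta$. This makes $G$ a
pivot. For monotonicity, note that $q_t$ does not depend on $\theta$, and that
$\theta$ enters the velocity only with weight $1/2$. Two solutions with the
same starting point therefore separate more slowly than their centerings
$t\theta$ and $t\tilde\theta$, and the lag is never made up.

We state two propositions, deduce the theorem, and then prove the
propositions. Bounds on $\log q_t$ are collected in Lemma~\ref{le_hess}.
Below, $x_t$ and $\tilde x_t$ solve \eqref{eq_ode} with parameters $\theta$ and
$\tilde\theta$, and
$$
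\Delta=\theta-\tilde\theta,\qquad\rho_t=|x_t-\tilde x_t|,\qquad
D_s(t)=\frac{\rho_t-(s+t)|\Delta|}{\sqrt{s+t}} .
$$

\begin{proposition}\label{prop_compare}
Let $s\ge0$, and suppose that $\nabla^2\log q_t\succeq-I_d/(s+t)$ on $\R^d$
for all $t>0$. Then $D_s$ is non-increasing. It is strictly decreasing if
$\Delta\neq0$ and the Hessian inequality is strict everywhere.
\end{proposition}

By \eqref{eq_tweedie}, the hypothesis always holds with $s=0$.

\begin{proposition}\label{prop_exist}
Under (A), the solution $x_t$ exists and is unique, $G$ is well-defined and
continuous, and $G(Y,\theta)\sim N(0,I_d)$ under $\theta$. For every $y\in\cY$
there is a $c>0$ such that any two solutions starting at $y$ satisfy
$$
\rho_{t_1}\le\tfrac56\,t_1|\Delta|\qquad\text{for } t_1=c/(1+|\theta|+|\tilde\theta|).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th_core}]
By Proposition~\ref{prop_exist}, only the case $d=1$ remains to be treated in
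(i). There, distinct solutions with the same $\theta$ cannot cross, so
$G(\cdot,\theta)$ is non-decreasing. Hence
$$
\PP_\theta\big(G(Y,\theta)<G(y,\theta)\big)\le\PP_\theta(Y\le y)\le
\PP_\theta\big(G(Y,\theta)\le G(y,\theta)\big),
$$
and both bounds equal $\Phi(G(y,\theta))$.

Now let both solutions start at $y$. Since
$x_t-\tilde x_t=t\Delta+O(\sqrt t)$, the Cauchy--Schwarz inequality gives, for
each $s\geq 0$,
\begin{equation}\label{eq_key}
\Delta'\big(G(y,\theta)-G(y,\tilde\theta)\big)
=\lim_{t\to\infty}\frac{\Delta'(x_t-\tilde x_t)-t|\Delta|^2}{\sqrt t}
\le|\Delta|\lim_{t\to\infty}D_s(t).
\end{equation}
Under \eqref{eq_curv}, Lemma~\ref{le_hess}(a) and
Proposition~\ref{prop_compare} show that the last limit is at most
$D_s(0+)=-\sqrt s\,|\Delta|$. This is \eqref{eq_strong}. The remaining claims
in (iii) follow from Lemma~\ref{le_hess}(b) and the strict version of
Proposition~\ref{prop_compare}.

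For (ii), take $s=0$. The last limit in \eqref{eq_key} is at most
$D_0(t_1)\le-\sqrt{t_1}\,|\Delta|/6$. Therefore
$$
\Delta'\big(G(y,\tilde\theta)-G(y,\theta)\big)\ \ge\
\frac{\sqrt c\,|\Delta|^2}{6\sqrt{1+|\theta|+|\tilde\theta|}} .
$$
So $G(y,\cdot)$ is strictly monotone, and in particular injective. If
$\Theta=\R^d$, the choice $\tilde\theta=0$ shows that $|G(y,\theta)|\to\infty$
as $|\theta|\to\infty$, so the range of $G(y,\cdot)$ is closed. By invariance
of domain, $G(y,\cdot)$ is an open map. It is thus a homeomorphism onto
$\R^d$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_compare}}

Suppose that $\nabla^2\log q_t\succeq-kI_d$ on the segment from $x_t$ to
$\tilde x_t$. Then
$$
-(x_t-\tilde x_t)'\big(\nabla\log q_t(x_t)-\nabla\log q_t(\tilde x_t)\big)\le k\rho_t^2 .
$$
The function $\rho_t$ is locally Lipschitz, and its derivative vanishes at any
zero where it exists. So \eqref{eq_ode} yields, for almost every $t$,
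\begin{equation}\label{eq_diff}
\dot\rho_t\le\tfrac12|\Delta|+\tfrac12k\rho_t .
\end{equation}
With $k=1/(s+t)$ we get
$$
\dot D_s(t)=\frac1{\sqrt{s+t}}\Big(\dot\rho_t-\frac{|\Delta|}2-\frac{\rho_t}{2(s+t)}\Big)\le0 .
$$
If $\Delta\ne0$, the zeros of $\rho_t$ are isolated, because
$x_t-\tilde x_t$ has derivative $\Delta/2$ at each of them. Away from these
zeros, a strict Hessian inequality makes \eqref{eq_diff} strict. \qed

\subsection{Proof of Proposition~\ref{prop_exist}}\label{sec_exist}

Since $\int e^{\theta'v}h(v)dv<\infty$ for $\theta\in\Theta$, the function
$q_t(x)$ is finite, positive and smooth for $t>0$. So is the density $p_t$
below, and the velocity field
$b_t(x)=(\theta-\nabla\log q_t(x))/2$ is smooth.

\medskip\noindent\emph{Step 1: starting at a positive time.}
Consider a solution that starts at time $\epsilon>0$. Because
$\nabla^2\log q_t\succeq-I_d/t$, the argument for \eqref{eq_diff} gives
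$$
\frac d{dt}|x_t-x_\epsilon|\le|b_t(x_\epsilon)|+\frac{|x_t-x_\epsilon|}{2t}.
$$
So the solution exists for all $t\ge\epsilon$. The map
$\Psi_t:x_\epsilon\mapsto x_t$ is smooth and injective, and it depends
continuously on $\theta$.

Under $\theta$, the vector $X_t=Y+t\theta+\sqrt tN$ has the density
$$
p_t(x)=q_t(x)\exp\big(\theta'x-\psi(\theta)-t|\theta|^2/2\big).
$$
As the density of a Brownian motion with drift $\theta$, it satisfies
$$
\partial_tp_t=-\operatorname{div}\big(p_t\,(\theta-\tfrac12\nabla\log p_t)\big)
=-\operatorname{div}(p_tb_t).
$$
By Liouville's formula,
$p_t(\Psi_t(x))\det\nabla\Psi_t(x)=p_\epsilon(x)$. Thus $\Psi_t$ carries
$p_\epsilon$ to the restriction of $p_t$ to the range of $\Psi_t$. Both
densities integrate to one, so $\Psi_t(X_\epsilon)$ has the law of $X_t$.

\medskip\noindent\emph{Step 2: the limit $t\to\infty$.}
Put $g_t=(x_t-t\theta)/\sqrt t$, and let $m=m_\nu$ for $\nu(dv)=h(v)dv$. By
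\eqref{eq_tweedie},
\begin{equation}\label{eq_g}
\dot g_t=-\frac1{2t^{3/2}}\,m\Big(\theta+\frac{g_t}{\sqrt t},\,\frac1t\Big).
\end{equation}
Let $\theta$ range over a compact subset of $\Theta$, and choose $\delta>0$ so
that the closed $\delta$-neighborhood $Q$ of this set lies in $\Theta$. On
$Q\times[0,1]$ we have $|m|\le M$ for some finite $M$. Indeed,
$\int|v|e^{a'v}\nu(dv)$ is bounded on $Q$, and
$\int e^{a'v-|v|^2/2}\nu(dv)$ is bounded away from zero there.

Choose $t_*\ge\max(1,\epsilon)$ with $M/t_*<\delta$, and let $g^0$ solve
\eqref{eq_g} with $g^0_{t_*}=0$. As long as $|g_t^0|\le\delta\sqrt t$,
integration gives $|g^0_t|\le M/\sqrt{t_*}<\delta\sqrt t$. So this bound holds
for all $t\ge t_*$. Proposition~\ref{prop_compare}, with $s=0$ and $\Delta=0$,
shows that $|g_t-g^0_t|$ is non-increasing. Hence
$$
|g_t|\le|g_{t_*}|+M/\sqrt{t_*}\qquad\text{for all }t\ge t_* .
$$
For large $t$ we therefore have $|g_t|\le\delta\sqrt t$, and so
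$|\dot g_t|\le M/(2t^{3/2})$. It follows that $g_t$ converges to a limit
$G_\epsilon(x_\epsilon,\theta)$, uniformly for $(x_\epsilon,\theta)$ in compact
sets. In particular, $G_\epsilon$ is continuous. If $x_\epsilon=X_\epsilon$,
then $g_t$ has the law of $Y/\sqrt t+N$ by Step 1. Therefore
\begin{equation}\label{eq_exact}
G_\epsilon(X_\epsilon,\theta)\sim N(0,I_d).
\end{equation}

\noindent\emph{Step 3: starting at time zero.}
Fix $y_0\in\cY$, and take $r$, $t_0$ and $K\ge1$ from Lemma~\ref{le_hess}(c).
Consider parameters of norm at most $A$, and put
$$
c=\min(t_0,\,r/K,\,1/K),\qquad t_1=c/(1+A),\qquad L=(A+K)/2 .
$$
On $B(y_0,r)$ and up to time $t_1$, the speed is at most $L$, and
$Lt_1\le r/2$. So a solution that starts in $B(y_0,r/2)$ at a time in
$[0,t_1)$ remains in $B(y_0,r)$ until time $t_1$.

Take two such solutions, started at $y$ and $\tilde y$ at times $\epsilon$ and
$\tilde\epsilon\le\epsilon$. By \eqref{eq_diff} with $k=K$, Gronwall's
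inequality, and $Kt_1\le1$,
\begin{equation}\label{eq_gronwall}
\rho_t\le e^{1/2}\big(|y-\tilde y|+L\epsilon+t|\Delta|/2\big),
\qquad\epsilon\le t\le t_1 .
\end{equation}
Hence, as the starting time tends to zero and the starting point tends to $y$,
the solutions converge locally uniformly on $(0,t_1]$. The limit solves
\eqref{eq_ode} and satisfies $|x_t-y|\le Lt$. Inequality \eqref{eq_gronwall}
with $\epsilon=0$ shows that this solution is unique and that $x_{t_1}$ is
continuous in $(y,\theta)$. By Step 2,
$G(y,\theta)=G_{t_1}(x_{t_1},\theta)$ is well-defined and continuous.

For $y=\tilde y=y_0$ and $A=|\theta|+|\tilde\theta|$, the same inequality gives
the bound on $\rho_{t_1}$, because $e^{1/2}/2<5/6$. Finally,
$X_\epsilon\to Y\in\cY$ almost surely as $\epsilon\to0$. By
\eqref{eq_gronwall} and the continuity of $G_{t_1}$, we get
$G_\epsilon(X_\epsilon,\theta)\to G(Y,\theta)$ almost surely. Now
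\eqref{eq_exact} completes the proof. \qed

\subsection{Auxiliary results}

Part (a) of the next lemma is known \citep[Lemma~5]{mikulincer2023}; we
include the short proof.

\begin{lemma}\label{le_hess}
\begin{enumerate}[(a)]
\item Under \eqref{eq_curv}, $\nabla^2\log q_t\succeq-I_d/(s+t)$ for all $t>0$.
\item If $h=\nu*\phi_s$, then \eqref{eq_curv} holds. If $\nu$ is not
concentrated on a hyperplane, the inequality in (a) is strict.
\item Under (A), for each $y_0\in\cY$ there are $r,t_0>0$ and $K\ge1$ such that
$|\nabla\log q_t|\le K$ and $\nabla^2\log q_t\succeq-KI_d$ on $B(y_0,r)$ for
$0<t\le t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $h=e^\gamma\phi_s$ with $\gamma$ convex. Completing the square gives
\begin{equation}\label{eq_mehler}
q_t(x)=\phi_{s+t}(x)\;\E\exp\gamma\Big(\frac{sx}{s+t}+\sqrt{\frac{st}{s+t}}\,N\Big).
\end{equation}
The expectation is log-convex in $x$ by H\"older's inequality.

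(b) Apply \eqref{eq_tweedie} to $h=\nu*\phi_s$ and to $q_t=\nu*\phi_{s+t}$. The
matrix $V_\nu$ is positive semidefinite, and it is positive definite unless
$\nu$ is concentrated on a hyperplane.

(c) Choose $r$ so that $\log h$ is semiconvex on a neighborhood of
$B(y_0,3r)$. On this ball, $h$ is Lipschitz, semiconvex and bounded away from
zero. Let $\zeta$ be a smooth function with values in $[0,1]$ that equals one
on $B(y_0,2r)$ and is supported in the interior of $B(y_0,3r)$. By the product
rule for distributional derivatives, $\zeta h$ is Lipschitz and semiconvex on
$\R^d$. So $(\zeta h)*\phi_t$ has a bounded gradient and a Hessian that is
bounded from below, uniformly in $t$. It converges uniformly to $\zeta h$ as
$t\to0$.

Fix $\theta_0\in\Theta$. For $x\in B(y_0,r)$ and $v\notin B(y_0,2r)$, the
kernel $\phi_t(x-v)$ and its first two derivatives in $x$ are bounded by
$o(1)e^{\theta_0'v}$ as $t\to0$, uniformly in $x$ and $v$. Hence
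$((1-\zeta)h)*\phi_t$ and its first two derivatives tend to zero uniformly on
$B(y_0,r)$. The claim follows from $\nabla\log q_t=\nabla q_t/q_t$ and
$\nabla^2\log q_t=\nabla^2q_t/q_t-\nabla q_t\nabla q_t'/q_t^2$.
\end{proof}

\section{Proofs of the remaining results}

\begin{proof}[Proof of Proposition~\ref{prop_tight}]
Let $|v|\le M$ on the support of $\nu$, so that $|m_\nu|\le M$. Put
$y=\ell e$. Fix $k\in B(0,\chi)$, and let $\theta$ solve $G(y,\theta)=k$. By
\eqref{eq_unit},
$$
\theta=y-k-\int_0^1m_\nu\big(\theta+ug(u),u^2\big)\,du ,
$$
and $|g(u)|\le\chi+M$ for all $u$. Hence $\theta+ug(u)$ is within
$2(\chi+M)$ of $\ell e$. The probability measure defining $m_\nu$ in the
integral is therefore proportional to $e^{\ell e'v}\nu(dv)$ times a factor that
is bounded away from zero and infinity, uniformly in $\ell$, $u$ and $k$. As
$\ell\to\infty$, this measure concentrates at $v_0$, uniformly in $u$ and $k$.
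Thus $\theta-(y-v_0-k)\to0$, uniformly in $k\in B(0,\chi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_converse}]
If \eqref{eq_curv} holds, then $h(y)e^{-\lambda|y|^2/2}$ satisfies it with
$s_\lambda=s/(1+\lambda s)$ in place of $s$, and Theorem~\ref{th_core} applies.

Conversely, fix $\lambda>0$ and let $\tilde G$ be a pivot with the stated
properties. Fix $\theta$ and a unit vector $e$, and put
$U=e'\tilde G(Y,\theta)$. Then $U\sim N(0,1)$ under $\theta$. For $\delta>0$,
strong monotonicity gives
$U\ge e'\tilde G(Y,\theta+\delta e)+\delta\sqrt{s_\lambda}$, and so
$\E_{\theta+\delta e}U\ge\delta\sqrt{s_\lambda}$. Let $\psi_\lambda$ be the
log-normalizer of the family. The Cauchy--Schwarz inequality, applied to $U$
and the centered likelihood ratio, yields
$$
\delta^2s_\lambda\le
\exp\big(\psi_\lambda(\theta+2\delta e)-2\psi_\lambda(\theta+\delta e)+\psi_\lambda(\theta)\big)-1 .
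$$
Divide by $\delta^2$ and let $\delta\to0$. This gives
$V_\nu(\theta,\lambda)=\nabla^2\psi_\lambda(\theta)\succeq s_\lambda I_d$ for
$\nu(dv)=h(v)dv$. With $\lambda=1/t$, equation \eqref{eq_tweedie} shows that
$\log q_t(x)+|x|^2/(2(s+t))$ is convex. As $t\to0$, we have $q_t\to h$
pointwise, and \eqref{eq_curv} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_stepwise}]
First let $\nu$ put equal masses at $0$ and at $v=(A,A^3)'$. Under $\theta$,
the vector $Y$ is distributed as $V+\theta+N$, where $V\in\{0,v\}$ is
independent of $N$ and the odds of $V=v$ are $\exp(A\theta_1+A^3\theta_2)$.
Given $Y_1=0$, these odds become $\exp(A^3\theta_2-A^2/2)$. We let
$A\to\infty$.

For $\theta=(0,-1/A)'$, both odds tend to zero. Hence $\PP_\theta(Y_1\le0)$
and $\PP_\theta(Y_2\le0\mid Y_1=0)$ both tend to $1/2$. For
$\theta=(-A/4,\,1/(4A))'$, the first odds equal one, so
$$
\PP_\theta(Y_1\le0)=\tfrac12\Phi(A/4)+\tfrac12\Phi(-3A/4)\to\tfrac12 .
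$$
The conditional odds are $e^{-A^2/4}$, so
$\PP_\theta(Y_2\le0\mid Y_1=0)\to1/2$ as well. For large $A$, the stepwise
pivot thus has norm less than $\chi$ at two parameter values that are at
least $A/4$ apart.

Fix such an $A$, and replace the two atoms by discs of equal Gaussian measure
centered at $0$ and $v$. As the discs shrink, the four probabilities above
converge to their values for the two-point measure. So the conclusion persists
for small discs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_adapt}]
Put $a=1+\sigma^2\kappa$. In the proof of Theorem~\ref{th_selective} we have
$y=\sqrt a\,z/\sigma$, $\theta=\mu/(\sigma\sqrt a)$ and, up to a constant
factor, $h(y)=\phi_a(y)\,w(\sigma y/\sqrt a)$. Define
$g_t=(x_t-(a+t)\theta)/\sqrt{a+t}$. Then $g_0=(z-\mu)/\sigma$, and $g_t$
converges to the pivot $G$. Use the identity \eqref{eq_mehler} with $a$ in
place of $s$, which does not require convexity, and differentiate the Gaussian
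kernel. Equation \eqref{eq_ode} becomes
$$
\dot g_t=-\frac{\sqrt a}{2\sqrt t\,(a+t)}\,\frac{\E[NW_t]}{\E W_t},\qquad
W_t=w\Big(\mu+\sigma\sqrt{\tfrac a{a+t}}\;g_t+\sigma\sqrt{\tfrac t{a+t}}\;N\Big).
$$
Suppose that $|g_0|\le\chi+1$. As long as $|g_t-g_0|\le1$, the argument of $w$
is within $\sigma(2\chi+3+|N|)$ of $z$, so that $\E W_t\ge1-\epsilon$. Since
$0\le W_t\le1$, the Cauchy--Schwarz inequality then gives
$$
\frac{|\E[NW_t]|}{\E W_t}\le\frac{\sqrt{\operatorname{Var}W_t}}{\E W_t}
\le\sqrt{\frac\epsilon{1-\epsilon}} .
$$
The weight $\sqrt a/(2\sqrt t(a+t))$ has integral $\pi/2$ over $(0,\infty)$,
and $(\pi/2)\sqrt{\epsilon/(1-\epsilon)}\le1.82\sqrt\epsilon\le0.91$. So
$|g_t-g_0|$ never reaches one, and
$$
\big|G-(z-\mu)/\sigma\big|\le1.82\sqrt\epsilon
\qquad\text{whenever }|z-\mu|\le\sigma(\chi+1).
$$
This proves both inclusions within $B(z,\sigma(\chi+1))$.

Now let $\mu$ lie outside of this ball, and put $e=(\mu-z)/|\mu-z|$. By
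monotonicity, the value of $e'G$ at $\mu$ is at most its value at
$z+\sigma(\chi+1)e$. The latter is at most $-(\chi+1)+0.91<-\chi$. Hence
$\mu\notin\mathcal C(z)$.
\end{proof}

\end{appendices}

\end{document}
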